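\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inte}{int}

\title[Non-Runge Fatou-Bieberbach Domains from a Nodal Cubic]%
{Non-Runge Fatou-Bieberbach Domains of Both Kinds from a Nodal Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M17; Secondary 32E20, 32E30}
\keywords{Fatou-Bieberbach domain, Runge domain, density property, polynomial hull}

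\begin{document}

\begin{abstract}
Let $H$ be a closed complex hypersurface in a Stein manifold $X$ such that $X\setminus H$ has the density property. We give a short proof of the theorems of Huang, Kutzschebauch and Rong on Fatou-Bieberbach domains of the first and second kind which are Runge in $X\setminus H$ but not in $X$. One explicit family of analytic disks along a nodal cubic replaces the totally real disks of Stolzenberg and Wold, and the Anders\'en-Lempert theorem is used only in $X\setminus H$. As a result, the weak density property can be removed from the hypotheses for the second kind.
\end{abstract}

\maketitle

\section{Introduction}

An injective entire function of one variable is affine, and hence onto. In dimension $n\ge2$ this rigidity is lost: $\C^n$ is biholomorphic to proper subdomains of itself, the {\bf Fatou-Bieberbach domains}. They arise as attracting basins of automorphisms \cite{RR88}, or from the push-out construction of Dixon and Esterle \cite{DE86}. Varolin \cite{Var00} carried both constructions over to Stein manifolds with the density property. Following \cite{HKR26}, we call a proper open subset of an $n$-dimensional manifold $X$ a Fatou-Bieberbach domain {\bf of the first kind} if it is biholomorphic to $\C^n$, and {\bf of the second kind} if it is biholomorphic to $X$.

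The classical examples are all Runge. Wold \cite{Wol08} found a Fatou-Bieberbach domain which is Runge in $\C^*\times\C$ but not in $\C^2$. Huang, Kutzschebauch and Rong \cite[Theorems 3.1 and 4.1]{HKR26} extended this to the complement of a hypersurface $H$ in a Stein manifold $X$, and to domains of both kinds. Their proof starts, as Wold's does, from a pair of totally real disks going back to Stolzenberg \cite{Sto66}. One has to know that this pair is holomorphically convex in $\C^*\times\C$, which Wold shows using the structure of hulls fibered over a curve, Jensen measures and Rossi's local maximum principle. One then needs Forstneri\v c's approximation theorem on totally real submanifolds \cite{For94} in order to move the disks. For the second kind, \cite{HKR26} also introduces a weak density property tangent to $H$, proves an Anders\'en-Lempert theorem for it, and runs the push-out construction.

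We prove both results, as Theorems \ref{thm:first} and \ref{thm:second}, with none of these tools. Apart from textbook facts, the only input is the ordinary Anders\'en-Lempert theorem. There are two simplifications. First, we write down a Runge domain in $\C^*\times\C$ which is biholomorphic to a convex domain and contains a compact set with the origin in its polynomial hull (Lemma \ref{lem:model}). Its Runge property is read off in suitable coordinates, the hull is found by the maximum principle, and the set can be shrunk by homotheties. Second, instead of pushing $H$ out of $X$ by automorphisms of $X$, we pull $X$ into $X\setminus H$ by automorphisms of $X\setminus H$. This treats the two kinds alike and makes hypothesis (2) of \cite[Theorem 4.1]{HKR26}, the weak density property, unnecessary. All conclusions of that theorem, including the approximation statement, are retained.

Several ideas are borrowed. The plan of moving a compact set whose hull meets $H$ into a given domain is Wold's. Doing so while almost fixing another compact set appears in \cite{BF16} and \cite{HKR26}. The principle behind Lemma \ref{lem:model}, that boundary pieces of analytic disks may be discarded when other disks cover them, underlies Stolzenberg's example; see the peak point argument in \cite[Section 2]{Wol08}. Lemma \ref{lem:exhaust} is a variant of the induction used by Forstneri\v c and Wold \cite{FW20} and by Gorai and Paul \cite[Theorem 1.1]{GP26}. What we add is the explicit model, and the use of this induction in place of the push-out.

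Section \ref{sec:prelim} collects the tools. Sections \ref{sec:first} and \ref{sec:second} treat the first and the second kind, and Section \ref{sec:examples} discusses examples.

\section{Preliminaries}\label{sec:prelim}

Ambient manifolds are connected, but their open subsets need not be. Hypersurfaces are nonempty and of pure codimension one. If $H$ is a closed hypersurface in a Stein manifold $X$, then $X\setminus H$ is connected and Stein \cite[p.~129]{GR79}. We write $\widehat K_X$ for the $\holo(X)$-convex hull of a compact set $K$.

An open set $W\subseteq X$ is {\bf Runge} in $X$ if it is Stein and $\holo(X)$ is dense in $\holo(W)$. This notion is transitive and stable under products. Convex domains in $\C^n$ and simply connected domains in $\C$ are Runge, and a Runge set remains Runge in every smaller ambient open set containing it. We use the following standard facts for a Stein manifold $X$ (see \cite[Chapters IV and V]{Hor90}).

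\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} An open set $W$ is Runge in $X$ if and only if $\widehat K_X\subseteq W$ for all compact $K\subseteq W$. Every $\holo(X)$-convex compact set has a basis of Runge neighborhoods.
\item\label{R2} If $W$ is Runge in $X$ and $H$ is a closed hypersurface, then $W\setminus H$ is Runge in $X\setminus H$. This follows from \ref{R1}, since $\widehat K_{X\setminus H}\subseteq\widehat K_X\setminus H$.
\item\label{R3} Let $C$ be an $\holo(X)$-convex compact set, possibly empty, and fix a chart centered at a point $p\notin C$. Then there are a coordinate ball $B$ centered at $p$ and an open set $W\supseteq C$, disjoint from $B$, such that $W\cup B$ is Runge in $X$. Indeed, $C\cup\{p\}$ is $\holo(X)$-convex, so we may take a small Runge neighborhood of it and replace the part near $p$ by a ball.
\end{enumerate}

We also use Hurwitz's theorem in the following form. Suppose that injective holomorphic maps $f_j$ between manifolds of equal dimension, defined on open sets exhausting $M$, converge locally uniformly to $f$. If $M$ is connected and $df$ is invertible somewhere, then $f$ is injective. Whenever $f$ is injective, each compact subset of $f(M)$ lies in the image of $f_j$ for large $j$, and $f_j^{-1}\to f^{-1}$ uniformly on it.

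\begin{definition}[Varolin \cite{Var01}]
A complex manifold has the {\bf density property} if each of its holomorphic vector fields is a locally uniform limit of Lie combinations of complete holomorphic vector fields.
\end{definition}

A Stein manifold with this property has dimension at least two, because the complete fields on a Riemann surface span a finite-dimensional Lie algebra.

A {\bf Runge embedding} into $Y$ is a biholomorphism onto a Runge open subset of $Y$. A {\bf Runge isotopy} is a family of Runge embeddings $e_t\colon W\to Y$, $t\in[a,b]$, of class $C^1$ in $(t,x)$. Here $W$ may be disconnected. Applied to $e_t\circ e_a^{-1}$, the Anders\'en-Lempert theorem \cite{AL92,FR93,Var01} reads as follows (see \cite[Theorem 4.10.5]{For17} or \cite[Appendix]{Rit13}).

\begin{theorem}\label{thm:AL}
Let $Y$ be a Stein manifold with the density property and $e_t\colon W\to Y$, $t\in[a,b]$, a Runge isotopy. Then $e_b$ is a locally uniform limit of maps $\beta\circ e_a$ with $\beta\in\aut(Y)$. The same holds with $a$ and $b$ interchanged.
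\end{theorem}

The next lemma will supply the embeddings of both $\C^n$ and $X$.

\begin{lemma}\label{lem:exhaust}
Let $Y$ be a Stein manifold with the density property, and let $M$ be a Stein manifold of the same dimension, exhausted by nonempty open sets $M_1\Subset M_2\Subset\cdots$. Suppose that $e_j\colon M_j\to Y$ are Runge embeddings and that each $e_j$ is joined to $e_{j+1}|_{M_j}$ by a Runge isotopy. Then $e_1$ can be approximated, uniformly on compact subsets of $M_1$, by Runge embeddings $\psi\colon M\to Y$.
\end{lemma}

\begin{proof}
Fix a complete Riemannian distance $\rho$ on $Y$, a number $\delta>0$, and a compact set $A_1\subseteq M_1$ with nonempty interior. Put $A_j=\overline{M_{j-1}}$ for $j\ge2$. We construct maps $f_j=\beta_j\circ e_j$ with $\beta_j\in\aut(Y)$, starting from $\beta_1=\id$. Given $\beta_j$, we compose the $j$th isotopy with $\beta_j$ and apply Theorem \ref{thm:AL}. This gives $\beta_{j+1}$ such that
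\[
  \rho(f_{j+1},f_j)<2^{-j}\delta\quad\text{on }A_j .
\]
The $f_j$ converge locally uniformly to a holomorphic map $\psi\colon M\to Y$ with $\rho(\psi,e_1)\le\delta$ on $A_1$. If $\delta$ is small, $d\psi$ is invertible at an interior point of $A_1$, so $\psi$ is injective by Hurwitz's theorem.

Let $g\in\holo(\psi(M))$ and let $K\subseteq\psi(M)$ be compact. The function $g\circ\psi\circ f_j^{-1}$ is holomorphic on the Runge set $f_j(M_j)$, which contains $K$ for large $j$, and it tends to $g$ uniformly on $K$. Thus $g$ is a uniform limit on $K$ of functions in $\holo(Y)$, and $\psi(M)$ is Runge.
\end{proof}

\section{Fatou-Bieberbach domains of the first kind}\label{sec:first}

By \ref{R1}, a Stein domain in $X\setminus H$ fails to be Runge in $X$ as soon as it contains a compact set whose hull meets $H$. Wold \cite{Wol08} used this for a line in $\C^2$. The general statement is \cite[Theorem 3.1]{HKR26}.

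\begin{theorem}\label{thm:first}
Let $H$ be a closed complex hypersurface in a Stein manifold $X$, and suppose that $X\setminus H$ has the density property. Then $X\setminus H$ contains a Fatou-Bieberbach domain of the first kind that is Runge in $X\setminus H$ and is not Runge in $X$.
\end{theorem}

We begin with the local model. It comes from a family of analytic disks which all pass through one boundary point, the node of a cubic, while their interiors cover a neighborhood of that point.

\begin{lemma}\label{lem:model}
For $n\ge2$ there are a bounded Runge domain $P$ in $\C^*\times\C^{n-1}$, biholomorphic to a convex domain, and a compact set $K\subseteq P$ whose polynomial hull contains the origin.
\end{lemma}

\begin{proof}
We first work in $\C^2$, with coordinates $(z,w)$. The cubic
\[
  \gamma(\zeta)=(\zeta^2,\ \zeta^3-\zeta)
\]
has a node at $q=\gamma(1)=\gamma(-1)=(1,0)$. Put
\begin{gather*}
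  S=\{s\in\C:\operatorname{Re}s>0\},\qquad A=\{\zeta\in\C:|\zeta|>1\}\setminus(1,\infty),\\
  P_0=\{s\,\gamma(\zeta): s\in S,\ \zeta\in A\}.
\end{gather*}

\noindent{\bf Step 1}. \emph{The set $P_0$ is Runge in $\C^*\times\C$ and biholomorphic to a convex domain.}
In the global coordinates $(z,u)=(z,w/z)$ of $\C^*\times\C$, the point $s\gamma(\zeta)$ is $(s\zeta^2,\zeta-1/\zeta)$. The function $u=\zeta-1/\zeta$ is injective on $\{|\zeta|>1\}$, since two distinct points with the same image have product $-1$. So it maps $A$ conformally onto a simply connected domain $U\subseteq\C$, with inverse $\zeta(u)$. The automorphism
\[
  (z,u)\mapsto\bigl(z/\zeta(u)^2,\ u\bigr)
\]
of $\C^*\times U$ carries $P_0$ onto $S\times U$. Hence $P_0$ is Runge in $\C^*\times U$, which is Runge in $\C^*\times\C$. Moreover $P_0\cong S\times A$, and the logarithm maps $A$ onto a half-strip.
\medskip

\noindent{\bf Step 2}. \emph{The compact set.}
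Let $D=\{|\zeta+1|\le2\}$ and $T=\{|t|\le1/5\}$ be closed disks in $\C$, and define
\begin{gather*}
  F(\zeta,t)=\bigl(1+t(\zeta-1)\bigr)\gamma(\zeta),\\
  Q=F(D\times T),\qquad K=F(\partial D\times T)\setminus\inte Q .
\end{gather*}
The set $K$ is compact. We have $F(-1,0)=q$, and the vectors
\[
  \partial_\zeta F(-1,0)=(-2,2),\qquad \partial_tF(-1,0)=(-2,0)
\]
are linearly independent. Therefore $q\in\inte Q$. Since $F(1,t)=q$ for all $t$, every point of $K$ has the form $F(\zeta,t)$ with $\zeta\in\partial D\setminus\{1\}$ and $t\in T$. Now $\partial D\setminus\{1\}\subseteq A$, and $|t(\zeta-1)|\le4/5$ on $D\times T$. It follows that $K\subseteq P_0$.

Let $f$ be a nonconstant polynomial. By the maximum principle in the variable $\zeta$, the maximum of $|f|$ on $Q$ is attained at a point of $F(\partial D\times T)$. As $f$ is nonconstant, this point is not interior to $Q$, so it lies in $K$. Thus the polynomial hull of $K$ contains $Q$, and in particular $F(0,0)=0$.
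\medskip

\noindent{\bf Step 3}.
In dimension $n$, replace $P_0$ by $P_0\times\C^{n-2}$ and $K$ by $K\times\{0\}$. Identify $P_0\times\C^{n-2}$ with a convex domain, and let $P$ correspond to a relatively compact convex subdomain containing $K$. Then $P$ is bounded, and it is Runge in $P_0\times\C^{n-2}$, hence in $\C^*\times\C^{n-1}$.
\end{proof}

Next we place the model near $H$ and move it into a prescribed open set. The set $C$ below is needed only in Section \ref{sec:second}. From now on $d$ is any fixed distance inducing the topology of $X$.

\begin{proposition}\label{prop:move}
Let $X$ and $H$ be as in Theorem \ref{thm:first}, and put $Y=X\setminus H$. Let $V\subseteq Y$ be a nonempty open set, $C\subseteq V$ an $\holo(X)$-convex compact set (possibly empty), and $\epsilon>0$. Then there are a compact set $K\subseteq Y$ and an automorphism $\Phi\in\aut(Y)$ such that
\[
  \widehat K_X\cap H\ne\emptyset,\qquad \Phi(K\cup C)\subseteq V,\qquad d(\Phi,\id)<\epsilon\ \text{ on }C .
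\]
\end{proposition}

\begin{proof}
Call a domain $B\subseteq Y$ \emph{admissible} if it is biholomorphic to a convex domain and $W\cup B$ is Runge in $Y$ for some open set $W\supseteq C$ disjoint from $B$. Since $C$ is also $\holo(Y)$-convex, every point of $Y\setminus C$ has an admissible neighborhood by \ref{R3}.
\medskip

\noindent{\bf Step 1}. \emph{The first admissible domain.}
Take a regular point $p\in H$ and a chart centered at $p$ in which $H=\{z_1=0\}$. Let $W\cup B$ be the Runge subset of $X$ given by \ref{R3}. By \ref{R2}, the set $(W\setminus H)\cup(B\setminus H)$ is Runge in $Y$. After a dilation, the sets $K\subseteq P$ of Lemma \ref{lem:model} lie in $B\setminus H$, and $P$ is Runge in $B\setminus H$. Hence $B_0:=P$ is admissible. Holomorphic functions on the ball $B$ are limits of polynomials, so $p\in\widehat K_X$.
\medskip

\noindent{\bf Step 2}. \emph{A chain to $V$.}
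Join a point of $B_0$ to a point of $V$ by a path in $Y$. If the path meets $C$, stop it shortly before it first does so. It then runs in $Y\setminus C$ and still ends in $V$. Covering it, we find admissible domains $B_1,\dots,B_m$ such that, with $B_{m+1}:=V$,
\[
  B_j\cap B_{j+1}\neq\emptyset,\qquad 0\le j\le m .
\]
Let $W_0,\dots,W_m$ be the corresponding neighborhoods of $C$, and let $N$ be a compact neighborhood of $C$ in $V\cap W_0\cap\dots\cap W_m$. Choose $\delta>0$ such that $(m+1)\delta<\epsilon$ and $N$ contains the $(m+1)\delta$-neighborhood of $C$.
\medskip

\noindent{\bf Step 3}. \emph{Shrinking along the chain.}
Start with $E_0=K$, and suppose that a compact set $E_j\subseteq B_j$ is given, where $j\le m$. Identify $B_j$ with a convex domain and pick $b\in B_j\cap B_{j+1}$. For $0<t\le1$ define
\[
  e_t(x)=x\ \text{ on }W_j,\qquad e_t(x)=b+t(x-b)\ \text{ on }B_j .
\]
As $e_t(B_j)$ is convex, the image of $e_t$ is Runge in $W_j\cup B_j$, hence in $Y$. We have $e_1=\id$, and $e_\tau(E_j)\subseteq B_{j+1}$ for some small $\tau>0$. Theorem \ref{thm:AL} gives $\Phi_j\in\aut(Y)$ with
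\[
  E_{j+1}:=\Phi_j(E_j)\subseteq B_{j+1},\qquad d(\Phi_j,\id)<\delta\ \text{ on }N .
\]
Then $\Phi=\Phi_m\circ\dots\circ\Phi_0$ maps $K$ into $V$. By the choice of $\delta$, the successive images of a point of $C$ all stay in $N\subseteq V$, and its total displacement is less than $(m+1)\delta<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Let $Y=X\setminus H$ and $n=\dim X$. By \ref{R3} there is a Runge embedding $\chi\colon\B\to Y$ of the unit ball of $\C^n$. The maps $e_t(z)=\chi(z/t)$, $j\le t\le j+1$, form a Runge isotopy on $M_j=j\B$. So Lemma \ref{lem:exhaust} gives a Runge domain $V\subseteq Y$ biholomorphic to $\C^n$. If it happens that $V=Y$, we replace $V$ by a classical Runge Fatou-Bieberbach domain in $Y\cong\C^n$, such as an attracting basin \cite{RR88}.

Apply Proposition \ref{prop:move} to $V$ and $C=\emptyset$. Then $\Omega=\Phi^{-1}(V)$ is a proper Runge subdomain of $Y$ biholomorphic to $\C^n$. It contains $K$ but not $\widehat K_X$, so by \ref{R1} it is not Runge in $X$.
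\end{proof}

\section{Fatou-Bieberbach domains of the second kind}\label{sec:second}

As in \cite{HKR26}, the pair $(X,H)$ has {\bf Property (PO)} if there are automorphisms $\alpha_t\in\aut(X)$, $t\ge0$, of class $C^1$ in $(t,x)$ and with $\alpha_0=\id$, such that each compact subset of $X$ is disjoint from $\alpha_t(H)$ for all sufficiently large $t$. Read backwards, this says that $\alpha_t^{-1}$ eventually moves each compact set into $X\setminus H$, which is what Lemma \ref{lem:exhaust} requires. The following is \cite[Theorem 4.1]{HKR26} without the weak density property.

\begin{theorem}\label{thm:second}
Let $H$ be a closed complex hypersurface in a Stein manifold $X$. Suppose that
\begin{enumerate}
\item the complement $X\setminus H$ has the density property, and
\item the pair $(X,H)$ has Property (PO), with automorphisms $\alpha_t$.
\end{enumerate}
Then there is a biholomorphism $\varphi$ from $X$ onto a domain $\Omega\subseteq X\setminus H$ that is Runge in $X\setminus H$ and is not Runge in $X$.

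Moreover, let $\epsilon>0$, and let $K_0$ and $L$ be $\holo(X)$-convex compact sets such that $\emptyset\neq K_0\subseteq\inte L$ and $L\cap\alpha_t(H)=\emptyset$ for all $t\ge0$. Then we can arrange that
\[
  K_0\subseteq\Omega,\qquad \widehat{\varphi(L)}_X\cap H\neq\emptyset,\qquad
  \max_{x\in K_0}d\bigl(\varphi^{-1}(x),x\bigr)<\epsilon .
\]
\end{theorem}

\begin{proof}
Put $Y=X\setminus H$.
\medskip

\noindent{\bf Step 1}. \emph{Embedding $X$ in $Y$.}
Exhaust $X$ by nonempty Runge open sets $M_1\Subset M_2\Subset\cdots$. By (PO) there are numbers $0\le s_1<s_2<\cdots$ with
\begin{equation}\label{eq:pull}
  \alpha_t^{-1}(M_j)\subseteq Y\quad\text{for all }t\ge s_j .
\end{equation}
These sets are Runge in $X$, hence in $Y$. Thus $\alpha_t^{-1}|_{M_j}$, $t\in[s_j,s_{j+1}]$, is a Runge isotopy in $Y$. Lemma \ref{lem:exhaust}, with $e_j=\alpha_{s_j}^{-1}|_{M_j}$, gives Runge embeddings $\psi\colon X\to Y$ approximating $\alpha_{s_1}^{-1}$ on compact subsets of $M_1$.

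Apply Proposition \ref{prop:move} to $V=\psi(X)$ and $C=\emptyset$, and put $\varphi=\Phi^{-1}\circ\psi$. Its image is Runge in $Y$ and contains $K$, so it is not Runge in $X$. This proves the first assertion.
\medskip

\noindent{\bf Step 2}. \emph{Approximation.}
Given $K_0$ and $L$, we can take $L\subseteq M_1$ and $s_1=0$ in Step 1. To see this, choose $M_2\supseteq L$ and $s_2>0$ first. By compactness of $[0,s_2]$, the set
\[
  \{x\in M_2:\ \alpha_t^{-1}(x)\in Y\text{ for all }t\in[0,s_2]\}
\]
is open, and it contains $L$. Any Runge neighborhood $M_1$ of $L$ which is relatively compact in this set satisfies \eqref{eq:pull} with $s_1=0$. Consequently $\psi$ can be chosen as close to the identity on $L$ as we wish.

Proposition \ref{prop:move}, for $V=\inte L$ and $C=K_0$, gives $K$ and $\Phi$ such that $\widehat K_X$ meets $H$,
\[
  E:=\Phi(K\cup K_0)\subseteq\inte L,\qquad d(\Phi,\id)<\epsilon/2\ \text{ on }K_0 .
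\]
By Hurwitz's theorem, we may now choose $\psi$ so close to the identity on $L$ that
\[
  E\subseteq\psi(\inte L),\qquad d(\psi^{-1},\id)<\epsilon/2\ \text{ on }E .
\]
Let $\varphi=\Phi^{-1}\circ\psi$ and $\Omega=\varphi(X)$. Then $\Omega$ is Runge in $Y$, and
\[
  K\cup K_0\subseteq\varphi(L)\subseteq\Omega .
\]
Hence $\widehat{\varphi(L)}_X$ meets $H$, and $\Omega$ is not Runge in $X$. Finally, $\varphi^{-1}=\psi^{-1}\circ\Phi$ moves each point of $K_0$ by less than $\epsilon$.
\end{proof}

\section{Examples}\label{sec:examples}

The examples in \cite[Section 5]{HKR26}, and the construction of non-tame families of Stein structures in \cite[Section 6]{HKR26}, use the two theorems only through their statements. They can therefore be based on the proofs above, and the weak density property no longer has to be verified. For products only one condition remains.

\begin{corollary}
Let $Z$ be a Stein manifold for which $Z\times\C^*$ has the density property. Then $Z\times\C^*$ contains domains biholomorphic to $\C^{\dim Z+1}$ and to $Z\times\C$ that are Runge in $Z\times\C^*$ and are not Runge in $Z\times\C$.
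\end{corollary}

\begin{proof}
Take $X=Z\times\C$, $H=Z\times\{0\}$ and $\alpha_t(x,z)=(x,z+t)$ in Theorems \ref{thm:first} and \ref{thm:second}.
\end{proof}

By \cite{Var01}, the hypothesis holds for $Z=\C$, which gives Wold's theorem, and for every Stein manifold $Z$ with the density property. The case of a smooth flexible affine variety is \cite[Theorem 5.9]{HKR26}.

\begin{remark}
Property (PO) cannot simply be deleted from Theorem \ref{thm:second}. Let $X=SL_2(\C)$ and $H=\{a_{11}=0\}$, so that $Y=X\setminus H\cong\C^*\times\C^2$ has the density property. It is observed in \cite{HKR26} that (PO) fails for this pair. The conclusion fails too, by the classical period obstruction. Holomorphic $3$-forms on $Y$ are exact, so by approximation every holomorphic $3$-form on a Runge domain in $Y$ has zero integral over all $3$-cycles. The invariant holomorphic volume form of $SL_2(\C)$, however, has nonzero integral over $SU_2$. Hence no Runge domain in $Y$ is biholomorphic to $X$.
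\end{remark}

\end{document}
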